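\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\vZ}{\boldsymbol{Z}}
\newcommand{\vX}{\boldsymbol{X}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\vu}{\boldsymbol{u}}
\newcommand{\vf}{\boldsymbol{f}}
\newcommand{\vlam}{\boldsymbol{\lambda}}
\newcommand{\vone}{\boldsymbol{1}}
\newcommand{\vzero}{\boldsymbol{0}}
\newcommand{\ind}{\mathbbm{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\wZ}{\widetilde{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\allowdisplaybreaks

\begin{document}

\title[A necessary and sufficient condition for polarization]{Networks of reinforced stochastic processes:\\ a necessary and sufficient condition\\ for asymptotic polarization}
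\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a strongly connected network of reinforced stochastic processes with an arbitrary reinforcement sequence $(r_n)$, we prove that the agents polarize with positive probability if and only if there are $\theta_n\in[0,1]$ with $\sum_n\theta_nr_n=+\infty$ and $\sum_n\theta_n^2\prod_{k<n}(1-\theta_kr_k)<+\infty$. This closes the gap between the two sufficient conditions of Aletti, Crimaldi and Ghiglietti, and it is new even for a single time-dependent P\'olya urn. When $r_n=O(1/n)$, the criterion reduces to $\sum_n\prod_{k<n}(1-r_k)<+\infty$, and this range cannot be enlarged. We also determine exactly when polarization can occur without fixation of the actions, and we approximate the conditional probability of polarization by a formula with a uniform error bound.

\medskip
\noindent{\em Key-words:} reinforced stochastic processes, network-based dynamics, time-dependent P\'olya urn, martingales, polarization, fixation.
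\end{abstract}

\maketitle

\section{Introduction: setting and results}\label{intro}

Agents who repeatedly choose between two actions, imitating their neighbours and reinforcing their own past choices, typically reach a consensus. This work determines when that consensus can be an extreme one. The model is the one studied in \cite{ACG17,ACGpol,ACGcomplete,CDLM}. Let $V=\{1,\dots,N\}$, with $N\ge1$, be the set of agents, and let $W=[w_{l_1,l_2}]$ be a non-negative irreducible $N\times N$ matrix with $W^\top\vone=\vone$. The inclinations $\vZ_n\in[0,1]^N$ and the actions $\vX_n\in\{0,1\}^N$ evolve according to
\begin{equation}\label{eq:model}
E[\vX_{n+1}|\cF_n]=W^\top\vZ_n,\qquad \vZ_{n+1}=(1-r_n)\vZ_n+r_n\vX_{n+1}.
\end{equation}
Here $\cF_n=\sigma(\vZ_0,\vX_1,\dots,\vX_n)$, the components of $\vX_{n+1}$ are conditionally independent given $\cF_n$, and $(r_n)_{n\ge0}$ is a deterministic sequence in $[0,1)$. We set $T_0=\{\vZ_0\in\{\vzero,\vone\}\}$ and assume $P(T_0)<1$. For $z\in\{0,1\}$, we consider the events of {\em asymptotic polarization} and of {\em fixation}:
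\[
D_z=\{\vZ_n\to z\vone\},\qquad F_z=\{\vX_n=z\vone\text{ for all large }n\}.
\]
Throughout the paper, for $\theta=(\theta_n)_{n\geq 0}$ with values in $[0,1]$, we write
\[
\pi_n=\prod_{k<n}(1-r_k),\qquad \pi^\theta_n=\prod_{k<n}(1-\theta_kr_k),\qquad \delta_n=\sum_{k\ge n}r_k^2 .
\]

Aletti, Crimaldi and Ghiglietti \cite[Theorems 3.1--3.3]{ACGpol} proved the following facts, under the conditions for the synchronization of the agents (Assumption~\ref{ass:sync} below):
\begin{itemize}
\item[(i)] $P(D_z|T_0^c)=0$ if $r_n=O\big(e^{-\sum_{k\le n}r_k}\sum_{k\le n}r_k\big)$;
\item[(ii)] $P(D_z|T_0^c)\ge P(F_z|T_0^c)>0$ if $\sum_n\pi_n<+\infty$;
\item[(iii)] $P(D_0\cup D_1)=1$ if and only if $\sum_nr_n^2=+\infty$.
\end{itemize}
For $N=1$ the model is the time-dependent P\'olya urn of Pemantle \cite{Pem}, who proved (iii) and excluded polarization when the number of added balls is bounded. In this case (i) and (ii) go back to Lamberton, Pag\`es and Tarr\`es \cite{LPT}. Sidorova \cite{Sid} proved, again for $N=1$, that $\sum_n\pi_n=+\infty$ always excludes fixation. She also proved that it excludes polarization if $r_n\asymp1/n$ and the number of added balls satisfies a slow variation condition, and she left open the description of polarization without fixation \cite[Remark~3]{Sid}. Recently, Bena\"im, Berah and Germain \cite{BBG} showed that the same series governs trapping in a different reinforced process, with non-increasing steps. To our knowledge, no necessary and sufficient condition for polarization valid for all $(r_n)$ was available, even for $N=1$.

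Our main result (Theorem~\ref{th:network}) is that, with no hypothesis on $(r_n)$ and for every irreducible $W$, we have $P(D_z|T_0^c)>0$ {\em if and only if}
\begin{equation}\label{P}\tag{P}
\exists\,\theta\in[0,1]^{\mathbb N}:\qquad \sum_n\theta_nr_n=+\infty\quad\text{and}\quad\sum_n\theta_n^2\,\pi_n^\theta<+\infty .
\end{equation}
To read this condition, imagine suppressing a fraction $\theta_n$ of the minority actions at time-step $n$. The first series says that this drives the inclinations to the barrier, and the second one says that it has a finite entropy cost. The choice $\theta\equiv1$ gives (ii).

More precisely, we attach to $(r_n)$ two numbers $0\le\Lambda\le\Lambda^*\le+\infty$. They are the minimal costs over all the sequences $\theta$ with $\sum_n\theta_nr_n=+\infty$ and over those among them which are eventually equal to $1$. These two numbers determine all the scenarios, as Table~\ref{table} shows.

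\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c}
\hline
Probability given $T_0^c$ & $=0$ & $\in(0,1)$ & $=1$\\
\hline
polarization & $\Lambda=+\infty$ & $0<\Lambda<+\infty$ & $\Lambda=0$\\
\hline
fixation & $\Lambda^*=+\infty$ & $0<\Lambda^*<+\infty$ & $\Lambda^*=0$\\
\hline
\end{tabular}
\medskip
\caption{The possible scenarios under Assumption~\ref{ass:sync}. Polarization without fixation has positive probability if and only if $\Lambda<\Lambda^*$.}\label{table}
\end{table}

Condition \eqref{P} becomes explicit in wide classes of sequences (Theorem~\ref{th:explicit}). In particular, if $\delta_n=O(1/n)$, then polarization and fixation coincide almost surely and \eqref{P} is equivalent to $\sum_n\pi_n<+\infty$. One might expect this equivalence to hold at least for all monotone sequences. It does not: it fails as soon as $nr_n$ is allowed to be unbounded, however slowly (Proposition~\ref{prop:sharp}). In fact, no series test whose terms depend only on the past values of $(r_n)$ can replace \eqref{P} (Proposition~\ref{prop:notest}).

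The proofs rest on a recursion for Laplace exponents. Sidorova \cite[Proposition 2.3]{Sid} iterated a quadratic bound for the Laplace transform in order to exclude polarization. We keep the full exponent, which is the one of a continuous-state branching process (see \cite{Jir}, and \cite{Ker} for related questions in varying environments), and we obtain a matching lower bound. We then read the recursion as the dynamic programming equation of an entropy minimization, in the spirit of \cite{DE}. The reduction of the network to a one-dimensional martingale is taken from \cite{ACGpol}.

Section~\ref{sec:mart} deals with a general class of martingales. Section~\ref{sec:net} contains the results for networks and the explicit conditions. In Section~\ref{sec:est} we approximate the conditional probability of polarization. The appendices contain the proof of a deterministic lemma and two constructions.

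\section{Exact conditions for touching the barriers for a class of martingales}\label{sec:mart}

Let $(M_n)_{n\ge0}$ and $(Y_n)_{n\ge1}$ be $[0,1]$-valued processes, adapted to a filtration $(\cG_n)$, such that
\begin{equation}\label{eq:mart}
M_{n+1}=(1-r_n)M_n+r_nY_{n+1},\qquad E[Y_{n+1}|\cG_n]=M_n .
\end{equation}
Let $M_\infty$ be the almost sure limit of the martingale $(M_n)$, and set
\[
D=\{M_\infty=0\},\qquad F=\{Y_n=0\text{ for all large }n\}.
\]
Since $r_n<1$, we have $M_n>0$ for all $n$ on $\{M_0>0\}$, while both processes vanish a.s.\ on $\{M_0=0\}$. The barrier $1$ is handled by passing to $(1-M_n,1-Y_n)$. We use the conventions $\inf\emptyset=1/0=+\infty$ and $0\cdot\infty=0$.

We first define the costs. For $t\in[0,1]$ let
\[
h(t)=t+(1-t)\ln(1-t)=\sum_{k\ge2}\frac{t^k}{k(k-1)},\qquad\text{so that}\qquad \frac{t^2}2\le h(t)\le t^2,\quad h(1)=1 .
\]
Let $\Theta$ be the set of the $\theta\in[0,1]^{\mathbb N}$ with $\sum_n\theta_nr_n=+\infty$, that is with $\pi_n^\theta\to0$. Let $\Theta^*$ be the set of the elements of $\Theta$ which are eventually equal to $1$. Define
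\[
\Lambda_n=\inf_{\theta\in\Theta}\sum_{k\ge n}h(\theta_k)\frac{\pi_k^\theta}{\pi_n^\theta},\qquad
\Lambda^*_n=\inf_{\theta\in\Theta^*}\sum_{k\ge n}h(\theta_k)\frac{\pi_k^\theta}{\pi_n^\theta},
\]
and $\Lambda=\Lambda_0$, $\Lambda^*=\Lambda_0^*$. Thus {\em \eqref{P} is equivalent to $\Lambda<+\infty$}.

For $r\in[0,1)$, the map
\begin{equation}\label{eq:f}
f_r(u)=(1-r)u+1-e^{-ru}=\min_{t\in[0,1]}\{h(t)+(1-tr)u\}
\end{equation}
is an increasing homeomorphism of $[0,+\infty]$, with $(1-r)u\le f_r(u)\le u$. For finite $u$, the minimum is attained at $t=1-e^{-ru}$. Put $f_{n,m}=f_{r_n}\circ\dots\circ f_{r_{m-1}}$. We call {\em orbit} a sequence $(u_k)_{k\ge n}$ in $[0,+\infty)$ with $u_k=f_{r_k}(u_{k+1})$ for all $k\geq n$. Each value $u_n$ determines exactly one orbit, and this orbit is non-decreasing. The following lemma is proven in Appendix~\ref{app:lemma}.

\begin{lemma}\label{lem:det}
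For every $n$, we have:
\begin{itemize}
\item[a)] $\Lambda_n=f_{r_n}(\Lambda_{n+1})$ and $\Lambda^*_n=f_{r_n}(\Lambda^*_{n+1})$.
\item[b)] An orbit $(u_k)_{k\ge n}$ is bounded if $u_n<\Lambda_n$ and unbounded if $u_n>\Lambda_n$.
\item[c)] $\Lambda_n\ge1/\delta_n$, and $\Lambda=0$ if and only if $\sum_kr_k^2=+\infty$.
\item[d)] If $\sum_kr_k^2<+\infty$, then $f_{n,m}(1/\delta_m)$ is non-decreasing in $m$ and tends to $\Lambda_n$.
\item[e)] $\Lambda_n^*=\inf_{m\ge n}f_{n,m}(q_m)$, where $q_m=\sum_{k\ge m}\pi_k/\pi_m$. In particular, $\Lambda^*<+\infty$ if and only if $\sum_k\pi_k<+\infty$.
\item[f)] If $\Lambda<\Lambda^*$, then $\Lambda_m^*/(1+\Lambda_m)\to+\infty$ as $m\to+\infty$.
\end{itemize}
\end{lemma}

By a), each of the relations $\Lambda=+\infty$, $\Lambda^*=+\infty$ and $\Lambda=\Lambda^*$ holds at time $0$ if and only if it holds at every time $n$. Point d) computes $\Lambda$ without any minimization.

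Our upper bounds hold for every process \eqref{eq:mart}. Lower bounds need some non-degeneracy, since $Y_{n+1}=M_n$ is allowed by \eqref{eq:mart}.

\begin{assumption}\label{ass:kappa}
There is a constant $\kappa\ge1$ such that:
\begin{itemize}
\item[(1)] $P(Y_{n+1}>0|\cG_n)\le\kappa M_n$ a.s.\ for all $n$;
\item[(2)] if $\sum_nr_n=+\infty$, then $P(0<4\kappa M_n\le1)>0$ for all large $n$.
\end{itemize}
\end{assumption}

\begin{theorem}\label{th:bounds}
For every $n$ we have, almost surely,
\begin{equation}\label{eq:upper}
P(D|\cG_n)\le e^{-\Lambda_nM_n},\qquad P(F|\cG_n)\le e^{-\Lambda^*_nM_n}.
\end{equation}
Under Assumption~\ref{ass:kappa}(1) we also have, almost surely,
\begin{equation}\label{eq:lower}
P(D|\cG_n)\ge(1-2\kappa M_n)e^{-2\kappa\Lambda_nM_n},\qquad P(F|\cG_n)\ge(1-2\kappa M_n)e^{-2\kappa\Lambda^*_nM_n}.
\end{equation}
\end{theorem}

\begin{proof}
Let $(u_k)_{k\ge n}$ be an orbit and let $m\ge n$. We proceed in four steps.

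\smallskip
\noindent{\em First step (a supermartingale).}
By convexity, $e^{-xy}\le1-y(1-e^{-x})$ for $x\geq0$ and $y\in[0,1]$. Taking $x=r_ku_{k+1}$, we get
\[
E[e^{-u_{k+1}M_{k+1}}|\cG_k]\le e^{-(1-r_k)u_{k+1}M_k}\big(1-M_k(1-e^{-x})\big)\le e^{-u_kM_k}.
\]
Therefore
\begin{equation}\label{eq:super}
E[e^{-u_mM_m}|\cG_n]\le e^{-u_nM_n}.
\end{equation}

\smallskip
\noindent{\em Second step (a stopped submartingale).}
Suppose that Assumption~\ref{ass:kappa}(1) holds, and set $G_k=e^{-2\kappa u_kM_k}$. We claim that
\begin{equation}\label{eq:sub}
E[G_m\ind_{\{2\kappa M_m\le1\}}|\cG_n]\ge(1-2\kappa M_n)G_n .
\end{equation}
The convex function $t\mapsto e^{-2xt}$ lies above its tangent at $t=1$. Hence, for all $t\ge0$,
\[
e^{-2xt}\ge1-\big(1-e^{-2x}-2xe^{-2x}\big)\ind_{\{t>0\}}-2xe^{-2x}t,
\]
where the coefficient of the indicator in brackets is non-negative. Take $t=\kappa Y_{k+1}$ and $x=r_ku_{k+1}$, and put $p=\kappa M_k$, $y=e^{-x}$. We obtain
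\[
E[e^{-2\kappa xY_{k+1}}|\cG_k]\ge1-p+py^2 .
\]
If $p\le1/2$, then $1-p+py^2\ge e^{-2p(1-y)}$. Indeed, the function $\ln(1-p+py^2)+2p(1-y)$ vanishes at $y=1$, and it is non-increasing in $y\in[0,1]$ because $1-p+py^2\ge(1+y^2)/2\ge y$. Consequently, on $\{2\kappa M_k\le1\}$,
\[
E[G_{k+1}|\cG_k]\ge\exp\big(-2\kappa M_k[(1-r_k)u_{k+1}+1-e^{-x}]\big)=G_k .
\]
So $(G_{k\wedge\tau})_{k\ge n}$ is a submartingale, where $\tau=\inf\{k\ge n:2\kappa M_k>1\}$.

Inequality \eqref{eq:sub} is trivial on $\{2\kappa M_n>1\}$. On the complementary event, we have $G_\tau\le e^{-u_\tau}\le e^{-u_n}\le G_n$ whenever $\tau\le m$. Moreover $P(\tau\le m|\cG_n)\le2\kappa M_n$ by Doob's inequality. Thus
\[
G_n\le E[G_m\ind_{\{\tau>m\}}|\cG_n]+2\kappa M_nG_n ,
\]
and \eqref{eq:sub} follows.

\smallskip
\noindent{\em Third step (the bounds for $D$).}
For the upper bound we may assume $\Lambda_n>0$. If $0\le u_n<\Lambda_n$, the orbit is bounded by Lemma~\ref{lem:det}b), and so $e^{-u_mM_m}\to1$ on $D$. Fatou's lemma and \eqref{eq:super} give $P(D|\cG_n)\le e^{-u_nM_n}$. We then let $u_n\uparrow\Lambda_n$.

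The lower bound is trivial if $\Lambda_n=+\infty$. Otherwise, take $u_n>\Lambda_n$. The orbit tends to $+\infty$, so that $\limsup_mG_m\le\ind_D$. The reverse Fatou lemma and \eqref{eq:sub} give $P(D|\cG_n)\ge(1-2\kappa M_n)G_n$. We then let $u_n\downarrow\Lambda_n$.

\smallskip
\noindent{\em Fourth step (the bounds for $F$).}
The events $E_m=\{Y_{k+1}=0\ \forall k\ge m\}$ increase to $F$. On $\{Y_{m+1}=\dots=Y_k=0\}$ we have $M_k=M_m\pi_k/\pi_m$, and in any case $P(Y_{k+1}>0|\cG_k)\ge M_k$. By successive conditioning,
\[
P(E_m|\cG_m)\le\prod_{k\ge m}\Big(1-M_m\frac{\pi_k}{\pi_m}\Big)\le e^{-q_mM_m}.
\]
If $\sum_k\pi_k=+\infty$, this shows that $F=\{M_0=0\}$ a.s., which gives both bounds.

Otherwise, take the orbit with $u_m=q_m$. By \eqref{eq:super} and Lemma~\ref{lem:det}e), we get $P(E_m|\cG_n)\le e^{-f_{n,m}(q_m)M_n}\le e^{-\Lambda_n^*M_n}$, and we let $m\to+\infty$. For the lower bound, recall that $1-t\ge e^{-2t}$ on $[0,1/2]$. On $\{2\kappa M_m\le1\}$, Assumption~\ref{ass:kappa}(1) then gives
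\[
P(F|\cG_m)\ge\prod_{k\ge m}\Big(1-\kappa M_m\frac{\pi_k}{\pi_m}\Big)\ge e^{-2\kappa q_mM_m}.
\]
By \eqref{eq:sub}, we obtain $P(F|\cG_n)\ge(1-2\kappa M_n)e^{-2\kappa f_{n,m}(q_m)M_n}$ for all $m\geq n$. Lemma~\ref{lem:det}e) concludes the proof.
\end{proof}

Note that $F\subseteq D$ a.s. This is obvious if $\pi_n\to0$, and otherwise $F=\{M_0=0\}$ a.s. Moreover, $P(D|\cG_n)\to\ind_D$ a.s.\ by L\'evy's zero-one law, and so \eqref{eq:upper} implies
\begin{equation}\label{eq:rate}
\Lambda_nM_n\to0\qquad\text{a.s.\ on }D .
\end{equation}

\begin{theorem}\label{th:mart}
Under Assumption~\ref{ass:kappa}, we have:
\begin{itemize}
\item[(i)] $P(D\cap\{M_0>0\})>0$ if and only if $\Lambda<+\infty$;
\item[(ii)] $P(F\cap\{M_0>0\})>0$ if and only if $\Lambda^*<+\infty$;
\item[(iii)] $P(D\setminus F)>0$ if and only if $\Lambda<\Lambda^*$.
\end{itemize}
The three ``only if'' statements do not use Assumption~\ref{ass:kappa}(2), and the first two do not use Assumption~\ref{ass:kappa} at all.
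\end{theorem}

\begin{proof}
In (i) and (ii), the necessity follows from \eqref{eq:upper} with $n=0$. If $\Lambda<+\infty$, then $\sum_nr_n=+\infty$, and so $A_n=\{0<4\kappa M_n\le1\}$ has positive probability for large $n$. Since $A_n\subseteq\{M_0>0\}$ a.s., the sufficiency in both statements follows from \eqref{eq:lower}.

We turn to (iii). If $\Lambda=\Lambda^*=+\infty$, then $D=\{M_0=0\}=F$ a.s. If $\Lambda=\Lambda^*<+\infty$, then \eqref{eq:rate} and \eqref{eq:lower} show that $P(F|\cG_n)\to1$ a.s.\ on $D$. Hence $D\subseteq F$ a.s., by L\'evy's law.

Finally, let $\Lambda<\Lambda^*$. By Lemma~\ref{lem:det}f), we can choose $n$ such that $P(A_n)>0$ and $\Lambda_n^*>4\kappa+2\kappa\Lambda_n$. On $A_n$ we have $1-2\kappa M_n\ge e^{-4\kappa M_n}$, and therefore
\[
P(D|\cG_n)\ge e^{-(4\kappa+2\kappa\Lambda_n)M_n}>e^{-\Lambda_n^*M_n}\ge P(F|\cG_n).
\]
It follows that $P(D\setminus F)>0$.
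\end{proof}

In particular, we get the optimal form of \cite[Theorem 2.2]{ACGpol}.

\begin{cor}
Every process \eqref{eq:mart} with $0<M_0<1$ satisfies $0<M_\infty<1$ a.s.\ if and only if \eqref{P} fails.
\end{cor}

\begin{proof}
If \eqref{P} fails, apply \eqref{eq:upper} to $M_n$ and to $1-M_n$. If \eqref{P} holds, apply Theorem~\ref{th:mart} to the process with $Y_n\in\{0,1\}$ and $M_0=1/2$. It satisfies Assumption~\ref{ass:kappa} with $\kappa=1$, because $P(M_n=\pi_n/2)>0$.
\end{proof}

\section{Asymptotic polarization and fixation for a network of reinforced stochastic processes}\label{sec:net}

We go back to the model \eqref{eq:model}. By the Perron--Frobenius theorem, there is a unique vector $\vv$ with strictly positive entries such that $W\vv=\vv$ and $\vv^\top\vone=1$. We set
\[
\wZ_n=\vv^\top\vZ_n,\qquad \kappa=1/\min_lv_l,\qquad p_{n,l}=[W^\top\vZ_n]_l .
\]
The following assumption makes all the inclinations converge to a common limit \cite{ACGcomplete}. We need it only for the last point of the theorem.

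\begin{assumption}\label{ass:sync}
Either $\sum_nr_n(1-r_n)=+\infty$, or $W$ is aperiodic and $\sum_nr_n=+\infty$.
\end{assumption}

\begin{theorem}[Complete classification]\label{th:network}
Let $W$ be irreducible, let $(r_n)$ be any sequence in $[0,1)$, let $P(T_0)<1$ and let $z\in\{0,1\}$. Then:
\begin{itemize}
\item[(i)] $P(D_z|T_0^c)>0$ if and only if \eqref{P} holds, that is $\Lambda<+\infty$;
\item[(ii)] $P(F_z|T_0^c)>0$ if and only if $\sum_n\pi_n<+\infty$, that is $\Lambda^*<+\infty$;
\item[(iii)] $P(D_z\setminus F_z)>0$ if and only if $\Lambda<\Lambda^*$;
\item[(iv)] under Assumption~\ref{ass:sync}, $P(D_0\cup D_1)=1$ if and only if $\Lambda=0$, and $P(F_0\cup F_1)=1$ if and only if $\Lambda^*=0$.
\end{itemize}
\end{theorem}

\begin{proof}
The pair $(\vone-\vZ_n,\vone-\vX_n)$ also follows \eqref{eq:model}, so we may take $z=0$. The processes $M_n=\wZ_n$ and $Y_n=\vv^\top\vX_n$ satisfy \eqref{eq:mart} with $\cG_n=\cF_n$. Since the entries of $\vv$ are positive, we have $D=D_0$ and $F=F_0$. Moreover, $D\cap\{M_0>0\}=D_0\cap T_0^c$ a.s., and likewise for $F$. Hence (i)--(iii) follow from Theorem~\ref{th:mart}, once Assumption~\ref{ass:kappa} is verified.

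Its first part holds because, as observed in \cite{ACGpol},
\begin{equation}\label{eq:union}
P(Y_{n+1}>0|\cF_n)\le\sum_lp_{n,l}\le\kappa\sum_lv_lp_{n,l}=\kappa\wZ_n .
\end{equation}
For the second part, let $\sum_nr_n=+\infty$ and $V_n=\{l:Z_{n,l}<1\}$. These sets are non-decreasing in $n$, and they are non-empty on $T_0^c$. If $\emptyset\ne V_n\ne V$, the irreducibility gives $l_1\in V_n$ and $l\notin V_n$ with $w_{l_1,l}>0$, so that $p_{n,l}<1$. If also $r_n>0$, then $l\in V_{n+1}$ with positive conditional probability.

Since infinitely many $r_n$ are positive, there is a deterministic $n_*$ with $P(T_0^c\cap\{V_{n_*}=V\})>0$. On this event, $p_{k,l}<1$ for all $l$ and all $k\ge n_*$. So, for each $n>n_*$, we have $\vX_{n_*+1}=\dots=\vX_n=\vzero$ with positive conditional probability. In that case $0<\wZ_n\le\pi_n/\pi_{n_*}$, which is at most $1/(4\kappa)$ for large $n$.

The first half of (iv) is \cite[Theorem 3.3]{ACGpol}, recalled as fact (iii) in Section~\ref{intro}, combined with Lemma~\ref{lem:det}c). The second half follows from the first one and from point (iii) of the present theorem.
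\end{proof}

None of these conditions involves $W$, $N$ or $\vZ_0$. We now make them explicit. We write $s_n=1/\pi_n$, which is the total number of balls in the urn representation.

\begin{theorem}[Explicit conditions]\label{th:explicit}
\leavevmode
\begin{itemize}
\item[(a)] If $\delta_n=O(1/n)$, in particular if $r_n=O(1/n)$, then $\Lambda=\Lambda^*$. Hence $D_z=F_z$ a.s., and \eqref{P} holds if and only if $\sum_n\pi_n<+\infty$.
\item[(b)] If $r_n\asymp n^{-\gamma}$ with $0<\gamma<1$, then $\Lambda=\Lambda^*<+\infty$. In particular, fixation is almost sure when $\gamma\le1/2$.
\item[(c)] Let $g:[1,+\infty)\to(0,+\infty)$ be non-decreasing, with $g(s)/\sqrt s$ eventually non-increasing. Then \eqref{P} fails for every sequence with $r_n=O(g(s_{n+1})/s_{n+1})$ if and only if $\int_1^{\infty}\frac{ds}{s\,g(s)}=+\infty$.
\item[(d)] If $0<\delta_n<+\infty$ for all $n$ and $\limsup_nr_n/\delta_n<1$, then \eqref{P} holds.
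\end{itemize}
\end{theorem}

Point (a) removes from \cite[Theorem 1.2]{Sid} both the slow variation condition and the lower bound on $nr_n$. By \cite[Lemma 2.3]{ACGpol}, condition (i) of Section~\ref{intro} corresponds to $g(s)=1+\ln s$ in (c). Point (c) also allows, for instance, $g(s)\sim\ln s\,\ln\ln s$, and it identifies the exact limit of conditions of this form. The constant $1$ in (d) is optimal, as the classical P\'olya urn $r_n=1/(n+2)$ shows.

\begin{proof}
(a) We may assume $\Lambda<+\infty$. Let $\delta_n\le C/(n+1)$ for all $n$, and take any $\theta\in\Theta$ with $J=\sum_k\theta_k^2\pi_k^\theta<+\infty$. We show that $S_n=\sum_{k\le n}\pi_k^\theta$ is bounded.

Since $\pi_k^\theta-\pi_{k+1}^\theta=\theta_kr_k\pi_k^\theta$, the Cauchy--Schwarz inequality gives
\[
\pi_n^\theta=\sum_{k\ge n}\theta_kr_k\pi_k^\theta\le(J\pi_n^\theta\delta_n)^{1/2},\qquad\text{and so}\qquad(n+1)\pi_n^\theta\le CJ .
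\]
Next, $\sum_{k\le n}(k+1)^2r_k^2\le\sum_{i\le n}(2i+1)\delta_i\le2C(n+1)$ for all $n$. As $\pi_k^\theta$ is non-increasing, summation by parts yields $\sum_{k\le n}(k+1)^2r_k^2\pi_k^\theta\le2CS_n$. Therefore
\[
S_n=(n+1)\pi_{n+1}^\theta+\sum_{k\le n}(k+1)\theta_kr_k\pi_k^\theta\le CJ+(2CJS_n)^{1/2},
\]
and $S_n$ is bounded. Replacing $\theta_k$ by $1$ for $k\ge n$, we get
\[
\Lambda^*\le\sum_{k<n}h(\theta_k)\pi_k^\theta+\sum_{k\ge n}\pi_k^\theta .
\]
Letting $n\to+\infty$ and minimizing over $\theta$, we obtain $\Lambda^*\le\Lambda$.

(b) Let $n$ be so large that $r_k\ge2/k$ for $k\ge n$, and let $m>n$. Choose $\theta_k=2/(kr_k)$ for $n\le k<m$ and $\theta_k=1$ for $k\geq m$. Then $\pi_k^\theta/\pi_n^\theta\le(n/k)^2$ for all $k\ge n$, and so
\[
\Lambda_n^*\le\sum_{k\ge n}\frac{4}{k^2r_k^2}\,\frac{n^2}{k^2}+\sum_{k\ge m}\frac{n^2}{k^2}.
\]
Letting $m\to+\infty$, we get $\Lambda_n^*=O(n^{2\gamma-1})$. If $\gamma>1/2$, we also have $\Lambda_n\ge1/\delta_n\asymp n^{2\gamma-1}$. In all cases $\Lambda_n^*/(1+\Lambda_n)$ is bounded, and Lemma~\ref{lem:det}f) gives $\Lambda=\Lambda^*$. For $\gamma\le1/2$ the common value is $0$, and Theorem~\ref{th:network}(iv) applies.

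(c) Suppose that the integral diverges, that $r_n\le Cg(s_{n+1})/s_{n+1}$ for all $n$, and that $\Lambda<+\infty$. Then $s_n\to+\infty$ and $r_n\to0$. Since $r_k=(s_{k+1}-s_k)/s_{k+1}$, for large $n$ we have
\[
\delta_{n+1}\le C\int_{s_{n+1}}^{\infty}\frac{g(s)}{s^2}\,ds\le2C\,\frac{g(s_{n+1})}{s_{n+1}}\qquad\text{and}\qquad g(s_{n+1})\le2g(s_n).
\]
By points a) and c) of Lemma~\ref{lem:det} and the inequality $1-e^{-x}\ge x/(1+x)$, for large $n$ we get
\begin{align*}
\pi_n\Lambda_n-\pi_{n+1}\Lambda_{n+1}&=\pi_n(1-e^{-r_n\Lambda_{n+1}})\ge\frac{\pi_nr_n}{r_n+\delta_{n+1}}\\
&\ge\frac{s_{n+1}-s_n}{6Cs_ng(s_n)}\ge\frac1{6C}\int_{s_n}^{s_{n+1}}\frac{ds}{s\,g(s)} .
\end{align*}
The left-hand sides have sum at most $\Lambda$, which is a contradiction.

If the integral converges, take $s_0=1$ and $s_{n+1}=s_n+g(s_n)$, so that $r_n\le g(s_{n+1})/s_{n+1}$. The ratios $s_{n+1}/s_n$ and $g(s_{n+1})/g(s_n)$ tend to $1$. Hence the series $\sum_n\pi_n=\sum_n\frac{s_{n+1}-s_n}{s_ng(s_n)}$ converges, and \eqref{P} holds with $\theta\equiv1$.

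(d) Choose $a\in(1,2]$ such that $\theta_n=ar_n/\delta_n\le1$ for large $n$, and set $\theta_n=0$ for the remaining $n$. By Bernoulli's inequality, $1-\theta_nr_n\le(\delta_{n+1}/\delta_n)^a$ for large $n$. So $\pi_n^\theta=O(\delta_n^a)$ tends to $0$. Moreover $\theta_n^2\pi_n^\theta=O(r_n^2\delta_n^{a-2})$, and $\sum_nr_n^2\delta_n^{a-2}\le\int_0^{\delta_0}x^{a-2}dx<+\infty$.
\end{proof}

The next two results, proven in Appendix~\ref{app:examples}, explain why the general criterion is variational. Let $\mathcal R$ be the class of the non-increasing sequences in $(0,1)$ with $\sum_nr_n=+\infty$ and $\sum_nr_n^2<+\infty$.

\begin{prop}[Polarization without fixation]\label{prop:sharp}
For every sequence $\omega_n\to+\infty$, there is $(r_n)\in\mathcal R$, with $1/2\le nr_n\le\omega_n$ for all large $n$, such that \eqref{P} holds and $\sum_n\pi_n=+\infty$. For this sequence, $P(D_z|T_0^c)>0$ and $P(F_z|T_0^c)=0$.
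\end{prop}

\begin{prop}[No test based on the past]\label{prop:notest}
Let $\Phi_n=\Phi_n(r_0,\dots,r_{n-1})$, $n\geq1$, be arbitrary real-valued functions. On the class $\mathcal R$, condition \eqref{P} is equivalent neither to $\sup_n\Phi_n<+\infty$ nor to $\sup_n\Phi_n=+\infty$.
\end{prop}

The hypotheses of facts (i)--(iii) in Section~\ref{intro} are all of one of these two forms.

\section{Approximation of the probability of asymptotic polarization}\label{sec:est}

In \cite[Section 4]{ACGpol}, the probability $P(D_0|\cF_n)$ is estimated by combining Hoeffding's bound with simulations of the future of the network. Here we give a formula that needs no simulation and whose error is uniform in the observed state.

We consider the non-degenerate case $0<\Lambda<+\infty$, in which $0<\delta_n<+\infty$ for all $n$. For $\vu\in[0,+\infty)^N$ put
\[
\vf_r(\vu)=(1-r)\vu+W(\vone-e^{-r\vu}),
\]
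where the exponential is taken entry by entry. Inequalities between vectors are also meant entry by entry.

\begin{theorem}\label{th:approx}
If $0<\Lambda<+\infty$, then the deterministic vectors
\[
\vlam_n=\lim_{m\to+\infty}\vf_{r_n}\circ\dots\circ\vf_{r_{m-1}}(\vv/\delta_m)
\]
exist and satisfy $\Lambda_n\vv\le\vlam_n\le\kappa\Lambda_n\vv$. For every $n$ we have, almost surely,
\[
0\le e^{-\vlam_n^\top\vZ_n}-P(D_0|\cF_n)\le(N+8)\,\kappa\,\delta_n .
\]
The same holds for $D_1$, with $\vone-\vZ_n$ in place of $\vZ_n$.
\end{theorem}

\begin{proof}
\noindent{\em First step (existence of $\vlam_n$).}
The map $\vf_r$ is continuous and order preserving. Since $x\mapsto1-e^{-x}$ is concave, $v_l\le1\le\kappa v_l$ and $W\vv=\vv$, we have
\[
\vf_r(t\vv)\ge f_r(t)\vv\qquad\text{and}\qquad\vf_r(\kappa t\vv)\le\kappa f_r(t)\vv\qquad\text{for }t\ge0 .
\]
By Lemma~\ref{lem:det}d), $f_{r_m}(1/\delta_{m+1})\ge1/\delta_m$. So the sequence defining $\vlam_n$ is non-decreasing in $m$, and it lies between $f_{n,m}(1/\delta_m)\vv$ and $\kappa f_{n,m}(1/\delta_m)\vv$. This proves the existence and the bounds, and by continuity $\vlam_n=\vf_{r_n}(\vlam_{n+1})$.

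Set $G_k=e^{-\vlam_k^\top\vZ_k}$. By \eqref{eq:rate} and $\Lambda_k\ge1/\delta_k\to+\infty$, we have $G_k\to\ind_{D_0}$ a.s.

\smallskip
\noindent{\em Second step (one-step errors).}
Fix $k\ge n$, and write $p_l=p_{k,l}$, $y_l=1-e^{-r_k\lambda_{k+1,l}}$ and $S=\sum_lp_ly_l^2\le N$. By the conditional independence of the actions,
\[
E[G_{k+1}|\cF_k]=G_k\prod_l(1-p_ly_l)e^{p_ly_l}.
\]
We have $1-t^2\le(1-t)e^t\le1$ on $[0,1]$, and $p_l\le\kappa\wZ_k$ by \eqref{eq:union}. Hence
\[
0\le G_k-E[G_{k+1}|\cF_k]\le\kappa\wZ_kG_kS .
\]
Similarly, since $1-\sqrt{1-y}\ge y/2+y^2/8$ on $[0,1]$,
\[
E[G_{k+1}^{1/2}|\cF_k]=G_k^{1/2}\prod_l\big(1-p_l(1-\sqrt{1-y_l})\big)e^{p_ly_l/2}\le G_k^{1/2}e^{-S/8}.
\]
As $1-e^{-S/8}\ge S/(N+8)$, it follows that
\[
G_k^{1/2}S\le(N+8)\big(G_k^{1/2}-E[G_{k+1}^{1/2}|\cF_k]\big).
\]

\smallskip
\noindent{\em Third step (conclusion).}
We have $\wZ_kG_k^{1/2}\le\wZ_ke^{-\wZ_k/(2\delta_k)}\le\delta_k\le\delta_n$. Together with the second step, this gives
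\[
0\le G_k-E[G_{k+1}|\cF_k]\le(N+8)\kappa\delta_n\big(G_k^{1/2}-E[G_{k+1}^{1/2}|\cF_k]\big).
\]
Take conditional expectations given $\cF_n$ and sum over $k\ge n$. Both sums telescope. The one in the middle equals $G_n-P(D_0|\cF_n)$, and the one on the right is at most $(N+8)\kappa\delta_n$. The statement for $D_1$ follows by symmetry.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:det}}\label{app:lemma}

a) The membership of $\theta$ in $\Theta$ or in $\Theta^*$ does not depend on $\theta_n$. It is therefore enough to minimize first over $(\theta_k)_{k>n}$ and then, using \eqref{eq:f}, over $\theta_n$.

b) By \eqref{eq:f}, for every $\theta$ and every $m\ge n$,
\[
\pi_n^\theta u_n\le\sum_{k=n}^{m-1}h(\theta_k)\pi_k^\theta+\pi_m^\theta u_m ,
\]
with equality when $\theta_k=1-e^{-r_ku_{k+1}}$ for all $k\geq n$. If the orbit is bounded, take any $\theta\in\Theta$ and let $m\to+\infty$: we get $u_n\le\Lambda_n$. If the orbit is unbounded, take the $\theta$ that gives equality. Then $\pi_m^\theta\le\pi_n^\theta u_n/u_m\to0$, so that $\theta\in\Theta$ and $\Lambda_n\le u_n$. These two implications prove b).

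c) From $1-e^{-x}\ge x/(1+x)$ we obtain
\[
f_r(u)\ge u-\frac{r^2u^2}{1+ru}\ge u-\frac{r^2u^2}{1+r^2u}=\frac{u}{1+r^2u},
\]
that is
\begin{equation}\label{eq:recip}
1/f_r(u)\le1/u+r^2 .
\end{equation}
An orbit with $0<u_n<1/\delta_n$ thus satisfies $1/u_m\ge1/u_n-\delta_n>0$ for all $m\geq n$, and so it is bounded. By b), $\Lambda_n\ge1/\delta_n$. In particular, $\Lambda>0$ when $\sum_kr_k^2<+\infty$.

Now let $\sum_kr_k^2=+\infty$ and $u_0>0$. The function $\varphi(x)=e^{-x}-1+x$ is increasing on $[0,+\infty)$, and
\[
u_{k+1}-u_k=\varphi(r_ku_{k+1})\ge\varphi(r_ku_0)\ge\tfrac12e^{-u_0}u_0^2r_k^2 .
\]
So the orbit is unbounded and $\Lambda\le u_0$. Since $u_0>0$ is arbitrary, $\Lambda=0$.

d) By \eqref{eq:recip}, $f_{r_m}(1/\delta_{m+1})\ge1/\delta_m$, which gives the monotonicity. Call $u_n$ the limit. By a) and c), we have $1/\delta_n\le u_n\le\Lambda_n$, and by continuity $u_k=f_{r_k}(u_{k+1})$ for all $k$. If $u_n$ is finite, then $(u_k)_{k\geq n}$ is an orbit, which is unbounded because $\delta_k\to0$. So $u_n\ge\Lambda_n$ by b). If $u_n=+\infty$, there is nothing more to prove.

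e) If $\sum_kr_k<+\infty$, both sides are infinite. Otherwise, by \eqref{eq:f} and $h(1)=1$, the infimum over the sequences $\theta$ which are equal to $1$ from time $m$ on is $f_{n,m}(q_m)$.

f) We may assume $\Lambda^*<+\infty$. Choose $\theta\in\Theta$ with $J=\sum_kh(\theta_k)\pi_k^\theta<\Lambda^*$. By a) and \eqref{eq:f}, $\Lambda^*\le J+\pi_m^\theta\Lambda_m^*$, so that $\pi_m^\theta\Lambda_m^*\ge\Lambda^*-J>0$ for all $m$. On the other hand,
\[
\pi_m^\theta(1+\Lambda_m)\le\pi_m^\theta+\sum_{k\ge m}h(\theta_k)\pi_k^\theta\longrightarrow0 .
\]
The claim follows.\qed

\section{Two constructions}\label{app:examples}

In both proofs we build $(r_n)$ and $\theta$ in stages. By the {\em cost} of a time interval we mean the sum of $\theta_n^2\pi_n^\theta$ over it. Summing a geometric series, we see that an interval starting at $n$, on which $r_k\equiv r>0$ and $\theta_k\equiv t>0$, has cost at most $t\pi_n^\theta/r$.

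\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
We may assume that $\omega_n$ is non-decreasing and that $\omega_n\le n^{1/4}$. The square summability of $(r_n)$ is then automatic. We use the elementary bounds
\begin{equation}\label{eq:prod}
\frac12\Big(\frac nm\Big)^c\le\prod_{k=n}^{m-1}\Big(1-\frac ck\Big)\le\Big(\frac nm\Big)^c\qquad\text{for }8\le n\le m,\quad c\in\{\tfrac12,2\}.
\end{equation}
Write $x_n=n\pi_n^\theta$. Stage $j\ge1$, in which we put $\varepsilon=2^{-j}$, starts at a time $n_0\ge8$ such that
\[
\omega_{n_0}\ge2,\qquad r_{n_0-1}\ge2/n_0,\qquad x_{n_0}\le\varepsilon .
\]
For $j=1$, this is achieved by taking $n_0$ large and $r_n=1/2$, $\theta_n=1$ for $n<n_0$.

Let $\rho=\pi_{n_0}^\theta/\pi_{n_0}$. Choose successively integers $K\ge2$, $L\ge4$ and $n_1>n_0$ such that
\[
\frac{K-1}{\sqrt K}\ge\frac{2\rho}{\varepsilon},\qquad4KL\,e^{-(L-1)/(2K)}\le1,\qquad\omega_{n_1}\ge L .
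\]
The stage consists of four intervals.
\begin{itemize}
\item[(1)] On $[n_0,n_1)$ take $r_n=2/n$ and $\theta_n=1$. By \eqref{eq:prod}, the cost is at most $2x_{n_0}\le2\varepsilon$, and $x_{n_1}<\varepsilon$.
\item[(2)] Take $r_n=1/(2n)$ and $\theta_n=1$ until the first time $n_2>n_1$ at which $x_{n_2}\ge\varepsilon$. This time is finite by \eqref{eq:prod}, and $x_{n_2}\le2\varepsilon$. The cost is at most $2\pi_{n_2}^\theta\sum_{1\leq n<n_2}\sqrt{n_2/n}\le4x_{n_2}\le8\varepsilon$. Moreover $\pi_{n_2}=\pi_{n_2}^\theta/\rho$.
\item[(3)] On $[n_2,n_3)$, with $n_3=Kn_2$, take $r_n=1/(2n)$ and $\theta_n=0$. The cost is zero, $x_{n_3}\le2K\varepsilon$, and
\[
\sum_{n=n_2}^{n_3-1}\pi_n\ge(K-1)n_2\,\frac{\pi_{n_2}}{2\sqrt K}\ge\frac{(K-1)\varepsilon}{2\rho\sqrt K}\ge1 .
\]
\item[(4)] On $[n_3,n_4)$, with $n_4=Ln_3$, take $r_n=1/(2n_3)$ and $\theta_n=1/K$. The cost is at most $2x_{n_3}/K\le4\varepsilon$, and $x_{n_4}\le Lx_{n_3}e^{-(L-1)/(2K)}\le\varepsilon/2$. On this interval $1/2\le nr_n\le L/2\le\omega_n$.
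\end{itemize}
Since $r_{n_4-1}=L/(2n_4)\ge2/n_4$, stage $j+1$ can start at $n_4$. The resulting sequence is non-increasing and satisfies the required bounds. Stage $j$ costs at most $14\cdot2^{-j}$ and $\pi_n^\theta\to0$, so \eqref{P} holds. Each stage adds at least $1$ to $\sum_n\pi_n$, so this series diverges. The last statement follows from Theorem~\ref{th:network}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:notest}]
For all small $\eta>0$, a finite non-increasing sequence in $(0,1)$ can be continued within $\mathcal R$ by $r_n=\eta/n$, or by $r_n=\eta n^{-3/4}$. By points (a) and (b) of Theorem~\ref{th:explicit}, condition \eqref{P} fails in the first case and holds in the second one. We start from $r_0=1/2$ and $\theta_0=0$.

Suppose first that \eqref{P} is equivalent to $\sup_n\Phi_n<+\infty$. Stage $j\ge0$ starts with $\pi^\theta\le4^{-j}$. Choose $\eta\le4^{-j}$ so small that the continuation $\eta/n$ is in $\mathcal R$ and its new terms have sum of squares at most $2^{-j}$. Follow it, with $\theta_n=0$, for at least one step and until $\Phi_n>j$. This happens in finite time, because the continuation violates \eqref{P}.

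Then repeat the last value $r\le4^{-j}$ for $\lceil2^{1-j}/r^2\rceil$ steps, with $\theta_n=2^jr\le1$. These steps cost at most $2^{-j}$, add at most $3\cdot2^{-j}$ to $\sum_nr_n^2$, and multiply $\pi^\theta$ by at most $e^{-2}<1/4$. So the next stage can start. The resulting sequence is in $\mathcal R$, satisfies \eqref{P} and has $\sup_n\Phi_n=+\infty$, which is a contradiction.

Suppose now that \eqref{P} is equivalent to $\sup_n\Phi_n=+\infty$. In stage $j$, starting at time $n_j$, follow a continuation $\eta n^{-3/4}$ whose new terms have sum of squares at most $2^{-j}\pi_{n_j}$. Stop at a time $n$ at which $\Phi_n>j$ and the stage has added at least $1$ to $\sum_kr_k$. The resulting sequence is in $\mathcal R$, has $\sup_n\Phi_n=+\infty$, and satisfies $\delta_{n_j}\le2^{1-j}\pi_{n_j}$. By points a) and c) of Lemma~\ref{lem:det},
\[
\Lambda\ge\pi_{n_j}\Lambda_{n_j}\ge\pi_{n_j}/\delta_{n_j}\ge2^{j-1}\qquad\text{for all }j .
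\]
Hence \eqref{P} fails, which is again a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACG17}
G.~Aletti, I.~Crimaldi, and A.~Ghiglietti.
Synchronization of reinforced stochastic processes with a network-based interaction.
{\em Ann. Appl. Probab.}, 27:3787--3844, 2017.

\bibitem{ACGpol}
G.~Aletti, I.~Crimaldi, and A.~Ghiglietti.
Networks of reinforced stochastic processes: probability of asymptotic polarization and related general results.
{\em Stochastic Process. Appl.}, 174:104376, 2024. The numbering of the results refers to arXiv:2212.07687.

\bibitem{ACGcomplete}
G.~Aletti, I.~Crimaldi, and A.~Ghiglietti.
Networks of reinforced stochastic processes: a complete description of the first-order asymptotics.
{\em Stochastic Process. Appl.}, 176:104427, 2024.

\bibitem{BBG}
M.~Bena\"im, T.~Berah, and P.~Germain.
Selection principles for quasi-stationary distributions and reinforcement processes.
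arXiv:2606.25857, 2026.

\bibitem{CDLM}
I.~Crimaldi, P.~Dai~Pra, P.-Y.~Louis, and I.~G.~Minelli.
Synchronization and functional central limit theorems for interacting reinforced random walks.
{\em Stochastic Process. Appl.}, 129:70--101, 2019.

\bibitem{DE}
P.~Dupuis and R.~S.~Ellis.
{\em A Weak Convergence Approach to the Theory of Large Deviations}.
Wiley, New York, 1997.

\bibitem{Jir}
M.~Ji\v{r}ina.
Stochastic branching processes with continuous state space.
{\em Czechoslovak Math. J.}, 8:292--313, 1958.

\bibitem{Ker}
G.~Kersting.
A unifying approach to branching processes in a varying environment.
{\em J. Appl. Probab.}, 57:196--220, 2020.

\bibitem{LPT}
D.~Lamberton, G.~Pag\`es, and P.~Tarr\`es.
When can the two-armed bandit algorithm be trusted?
{\em Ann. Appl. Probab.}, 14:1424--1454, 2004.

\bibitem{Pem}
R.~Pemantle.
A time-dependent version of P\'olya's urn.
{\em J. Theoret. Probab.}, 3:627--637, 1990.

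\bibitem{Sid}
N.~Sidorova.
Time-dependent P\'olya urn.
arXiv:1807.04844, 2018.

\end{thebibliography}

\end{document}
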